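\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Esc}{\operatorname{Esc}}
\newcommand{\sing}{\operatorname{sing}}

\begin{document}

\title[Slow escape and Hausdorff measure]{Slow escape and Hausdorff measure:
a short proof of a theorem of Bergweiler and Peter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergweiler and Peter showed that, for a function in the Eremenko--Lyubich
class, the points escaping no faster than a prescribed rate form a set of
infinite Hausdorff measure for every gauge function of the form $t^{1+o(1)}$.
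We give a short proof. It rests on a telescoping sum over the preimages of a
single point in an annulus, and it needs no iterated function schemes.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec1}

Let $f$ be a transcendental entire function with iterates $f^n$. Its
\emph{escaping set} is $I(f)=\{z\in\C\colon f^n(z)\to\infty\}$, and its
\emph{Julia set} $J(f)$ is the complement of the largest open set on which
$(f^n)$ is normal. We say that $f$ belongs to the \emph{Eremenko--Lyubich
class} $B$ if the set $\sing(f^{-1})$ of its critical and finite asymptotic
values is bounded. In this case $I(f)\subset J(f)$; see \cite{EL}. A survey of
the escaping set is given in \cite{BR}.

We write $\dim$ for Hausdorff dimension and $H_h$ for Hausdorff measure with
gauge function $h$. Stallard \cite{St} proved that $\dim J(f)>1$ for all
$f\in B$. Bara\'nski, Karpi\'nska and Zdunik \cite{BKZ} showed that the points
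of $J(f)$ with bounded orbit already form a set of dimension greater than~$1$.
The escaping set can be smaller: Rempe and Stallard \cite{RS} found $f\in B$
with $\dim I(f)=1$.

Rippon and Stallard \cite{RiS} showed that there are always points which escape
as slowly as we wish. For a sequence $(p_n)$ of positive numbers tending to
$\infty$, put
\[
\Esc(f,(p_n))=\{z\in I(f)\colon |f^n(z)|\leq p_n\text{ for all large }n\}.
\]
Our aim is to give a short proof of the following result of Bergweiler and
Peter \cite[Theorem~1]{BP} on the size of this set.

\begin{thmintro}\label{thm1}
Suppose that $f\in B$, that $(p_n)$ is a sequence of positive numbers with
$p_n\to\infty$, and that $h$ is a gauge function with
\begin{equation}\label{1a}
\lim_{t\to0}\frac{\log h(t)}{\log t}=1.
\end{equation}
Then $H_h(\Esc(f,(p_n)))=\infty$. Consequently $H_h(I(f))=\infty$ and
$\dim\Esc(f,(p_n))\geq1$.
\end{thmintro}

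The example in \cite{RS} shows that no gauge function $t^{1+\eps}$ with
$\eps>0$ can be admitted. The paper \cite{BP} also constructs functions for
which the points escaping at a definite speed have measure zero. That
construction is independent of Theorem~\ref{thm1} and is not treated here.

The proof in \cite{BP} starts from the iterated function schemes of \cite{BKZ}.
These consist of inverse branches of the second iterate, in logarithmic
coordinates, acting on large squares. The squares must be chosen outside an
exceptional set, which is controlled by a growth lemma. Further schemes join
each square to the next, and a dimension estimate for limit sets is extended
to sequences of schemes.

We use annuli of fixed modulus and the first iterate instead. Let
\[
f^*(z)=\left|\frac{zf'(z)}{f(z)}\right|
\]
be the derivative of $f$ in the metric $|dz|/|z|$. If the annulus is far enough
out and $w$ is any point of it, or of the next annulus, then some level curve
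$|f|=|w|$ crosses it. Preimages of $w$ are strung along this curve, and the gap
following a preimage $z$ is at most $7/f^*(z)$. So the sum of $1/f^*(z)$ over
the preimages in the annulus is large. This lets us pull back any finitely
supported probability measure in such a way that the ratio of mass to radius of
small disks is halved. After $n$ steps we have gained a factor $2^{-n}$. If we
change annuli rarely enough, this factor outweighs the difference between
$h(t)$ and~$t$.

Several ingredients have appeared before. Bounding a sum of inverse derivatives
from below by the length of a level curve is an idea from \cite{BKZ}. Sums over
first preimages in an annulus were used to estimate hyperbolic dimension by
Mayer \cite{Ma}, for H\"older tracts, and by DeZotti and Rempe-Gillen \cite{DR},
for Poincar\'e functions. Orbits following a prescribed sequence of annuli occur
in \cite{RiS}, and Sixsmith \cite{Si} computed the dimension of sets of such
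orbits for exponential maps. Obtaining a measure as a limit of weighted
preimages is a standard device, familiar from conformal measures \cite{Su}, and
letting orbits linger at each level is the strategy of \cite{RiS} and \cite{BP}.
The simplification comes from Lemma~\ref{sum}, which holds for every $f\in B$
and every sufficiently distant annulus, and from its direct use in
Lemma~\ref{pull}. The only results on holomorphic maps that we quote are the
logarithmic change of variable and Koebe's theorem.

Section~\ref{sec2} contains two elementary facts on gauge functions.
Section~\ref{sec3} describes a single pull-back step, which is iterated in
section~\ref{sec4} to prove Theorem~\ref{thm1}.

\section{Hausdorff measures}\label{sec2}

By a \emph{gauge function} we mean a continuous increasing function
$h\colon[0,\eta)\to[0,\infty)$ with $h(0)=0$. For $X\subset\C$ one sets
\[
H_h(X)=\lim_{\delta\to0}\,\inf\Big\{\sum_{k=1}^\infty h(\diam U_k)\colon
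X\subset\bigcup_{k=1}^\infty U_k,\ \diam U_k<\delta\Big\},
\]
and $\dim X$ is the infimum of all $s>0$ with $H_{t^s}(X)=0$. We denote the open
and closed disks with center $z$ and radius $t$ by $D(z,t)$ and
$\overline{D}(z,t)$. The first lemma is the mass distribution principle.

\begin{lemma}\label{mass}
Let $\mu$ be a Borel probability measure on a compact set $X\subset\C$. If
$\mu(\overline{D}(z,t))/h(t)\to0$ as $t\to0$, uniformly for $z\in X$, then
$H_h(X)=\infty$.
\end{lemma}

\begin{proof}
Let $\eps>0$. A set $U$ which contains a point $z\in X$ lies in
$\overline{D}(z,\diam U)$, and this disk has mass at most $\eps\,h(\diam U)$ if
$\diam U$ is small. Hence $\sum_k h(\diam U_k)\geq1/\eps$ for every sufficiently
fine cover $(U_k)$ of~$X$.
\end{proof}

Fix $\tau\in(0,\eta)$. Hypothesis \eqref{1a} will enter only through the next
lemma.

\begin{lemma}\label{gauge}
Let $h$ satisfy \eqref{1a} and let $M>1$. Then, for all large $n$,
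\[
2^{-n}Mt\leq\frac{h(t)}{n}\quad\text{for }M^{-n-1}\leq t\leq\tau.
\]
\end{lemma}

\begin{proof}
Define $\eps>0$ by $M^\eps=3/2$. By \eqref{1a} there is $c>0$ with
$h(t)\geq ct^{1+\eps}$ on $(0,\tau]$. For $t$ in the given range we thus have
$h(t)/t\geq c(2/3)^{n+1}$, and this exceeds $n2^{-n}M$ when $n$ is large.
\end{proof}

\section{Preliminaries for the proof of Theorem~\ref{thm1}}\label{sec3}

Let $f\in B$. Take $R>|f(0)|$ such that the closure of $\sing(f^{-1})$ lies in
$D(0,R)$, and let $H=\{\zeta\colon\Rea\zeta>\log R\}$. The components of
$\{z\colon|f(z)|>R\}$ are simply connected and omit $0$, and $f$ maps each of
them onto $\{w\colon |w|>R\}$ as a universal covering \cite[section~2]{EL}.
Hence there is a holomorphic function $\phi\colon H\to\C$ such that
\begin{equation}\label{3a}
e^{\phi}\text{ is injective}\quad\text{and}\quad f(e^{\phi(\zeta)})=e^\zeta
\quad\text{for }\zeta\in H.
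\end{equation}
Differentiation gives $|\phi'(\zeta)|=1/f^*(e^{\phi(\zeta)})$. The expansion
estimate of Eremenko and Lyubich \cite[Lemma~1]{EL} states that
\begin{equation}\label{3b}
f^*(z)\geq\frac1{4\pi}\log\frac{|f(z)|}{R}\quad\text{if }|f(z)|>R.
\end{equation}
We also need Koebe's theorem \cite[Theorem~2.6]{Du} in the following form: if
$g$ is univalent in $D(a,r)$ and $|b-a|=\lambda r$ with $\lambda<1$, then
\[
|g(b)-g(a)|\leq\frac{|g'(a)|\,|b-a|}{(1-\lambda)^{2}}.
\]

We can now fix a positive integer $j_0>\log R$ so large that
\begin{align}
f^*(z)&\geq7&&\text{if }|f(z)|\geq e^{j_0},\label{3c}\\
|\phi(\zeta+2\pi i)-\phi(\zeta)|&\leq7|\phi'(\zeta)|\leq1
&&\text{if }\Rea\zeta\geq j_0,\label{3d}\\
\Rea\phi(\zeta)&<\Rea\zeta-61
&&\text{if }\Rea\zeta\geq j_0,\ |\Ima\zeta|\leq\pi.\label{3e}
\end{align}
Indeed, \eqref{3b} yields \eqref{3c} and shows that $\phi'(\zeta)\to0$ uniformly
as $\Rea\zeta\to\infty$. Since $2\pi<7$, Koebe's theorem in the disk
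$D(\zeta,\Rea\zeta-\log R)$ gives \eqref{3d}. Integrating $\phi'$ we find that
$\phi(\zeta)=o(\Rea\zeta)$ as $\Rea\zeta\to\infty$ with $|\Ima\zeta|\leq\pi$,
which gives \eqref{3e}.

For integers $j\geq j_0$ we consider the overlapping annuli
\[
A_j=\{z\colon j\leq\log|z|\leq j+60\}.
\]

\begin{lemma}\label{sum}
For every $w\in A_j\cup A_{j+1}$ there is a finite set
$Z\subset A_j\cap f^{-1}(w)$ with
\[
\sum_{z\in Z}\frac1{f^*(z)}\geq8.
\]
\end{lemma}

\begin{proof}
Write $w=e^{\zeta}$ with $|\Ima\zeta|\leq\pi$, so that
$j\leq\Rea\zeta\leq j+61$. For $k\geq0$ put
\[
z_k=e^{\phi(\zeta+2\pi ik)}\quad\text{and}\quad x_k=\log|z_k|.
\]
By \eqref{3a} the $z_k$ are distinct solutions of $f(z)=w$. Hence
$x_k\to\infty$. By \eqref{3e} and \eqref{3d},
\[
x_0<j\quad\text{and}\quad|x_{k+1}-x_k|\leq\frac7{f^*(z_k)}\leq1.
\]
Let $l$ be the first index with $x_l>j+60$, and let $m-1$ be the last index
before $l$ with $x_{m-1}<j$. Then $x_m<j+1$, the set
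$Z=\{z_m,\dots,z_{l-1}\}$ lies in $A_j$, and
\[
59<x_l-x_m=\sum_{k=m}^{l-1}(x_{k+1}-x_k)\leq7\sum_{z\in Z}\frac1{f^*(z)}.
\qedhere
\]
\end{proof}

It is convenient to measure radii relative to the center, so we put
\[
\Delta(z,t)=D(z,t|z|).
\]
The set $K_j=A_j\cap f^{-1}(A_j\cup A_{j+1})$ is compact. Neither $f$ nor, by
\eqref{3c}, $f'$ vanishes on it. By uniform continuity there is thus a constant
$M_j>1$ such that, for $z\in K_j$ and $u\in\Delta(z,1/M_j)$, we have
$f(u)\neq0$ and
\begin{equation}\label{3f}
2f^*(z)\leq M_j,\quad f^*(u)\geq\tfrac12f^*(z),\quad
|f'(u)-f'(z)|\leq\tfrac12|f'(z)|.
\end{equation}
We may take the sequence $(M_j)$ to be increasing.

\begin{lemma}\label{pull}
Let $\nu$ be a probability measure with finite support in $A_j\cup A_{j+1}$.
Then there is a probability measure $\mu$ with finite support in $A_j$ such that
$f$ maps the support of $\mu$ into that of $\nu$ and, for $z\in K_j$ and
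$0<t\leq1/M_j$,
\begin{equation}\label{3g}
\frac{\mu(\Delta(z,t))}{t}\leq\frac12\cdot\frac{\nu(\Delta(f(z),t'))}{t'},
\quad\text{where }t'=2f^*(z)t.
\end{equation}
\end{lemma}

\begin{proof}
For each atom $w$ of $\nu$ take a set $Z$ as in Lemma~\ref{sum}, and share the
mass of $w$ among the points $u\in Z$ in proportion to $1/f^*(u)$. This defines
$\mu$, and each atom $u$ of $\mu$ satisfies
\[
\mu(\{u\})\leq\frac{\nu(\{f(u)\})}{8f^*(u)}.
\]
For $u,v\in\Delta(z,t)$ the last inequality in \eqref{3f} gives, by integration
along the segment from $v$ to $u$,
\[
\tfrac12|f'(z)|\,|u-v|\leq|f(u)-f(v)|\leq\tfrac32|f'(z)|\,|u-v|.
\]
So $f$ maps $\Delta(z,t)$ injectively into $\Delta(f(z),t')$. Summing over the
atoms $u$ in $\Delta(z,t)$ and using $f^*(u)\geq f^*(z)/2$, we obtain
\[
\mu(\Delta(z,t))\leq\frac{\nu(\Delta(f(z),t'))}{4f^*(z)},
\]
which is \eqref{3g}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec4}

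We first decide how long the orbits stay in each annulus. Since $p_n\to\infty$,
Lemma~\ref{gauge} allows us to choose integers $0=n_{j_0}<n_{j_0+1}<\dots$ such
that, whenever $j>j_0$ and $n\geq n_j$,
\begin{equation}\label{4a}
e^{j+60}\leq p_n\quad\text{and}\quad
2^{-n}M_jt\leq\frac{h(t)}n\ \text{ for }M_j^{-n-1}\leq t\leq\tau.
\end{equation}
Put $j(n)=j$ for $n_j\leq n<n_{j+1}$. Then $j(n)\to\infty$ and
$j(n+1)-j(n)\in\{0,1\}$. The compact sets
\[
X_N=\{z\colon f^n(z)\in A_{j(n)}\text{ for }0\leq n\leq N\}
\]
decrease with $N$. By the first inequality in \eqref{4a}, their intersection $X$
is contained in $\Esc(f,(p_n))$. We will show that $H_h(X)=\infty$.

Given $N$, let $\mu_{N,N}$ be the unit mass at some point of $A_{j(N)}$. For
$n=N-1,\dots,0$, obtain $\mu_{N,n}$ from $\mu_{N,n+1}$ by Lemma~\ref{pull} with
$j=j(n)$. Then $\mu_{N,0}$ is a probability measure on $X_N$. A subsequence of
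$(\mu_{N,0})$ converges weakly to a probability measure $\mu$, which is carried
by every $X_N$ and hence by~$X$.

Now let $z\in X$ and $0<t\leq\tau$. Note that $f^k(z)\in K_{j(k)}$ for all $k$.
Put
\[
t_0=t\quad\text{and}\quad t_{k+1}=2f^*(f^k(z))\,t_k.
\]
By \eqref{3c} we have $t_k\to\infty$, so there is a least $n\geq0$ with
$t_n>1/M_{j(n)}$. Write $M=M_{j(n)}$. The first inequality in \eqref{3f} gives
$t_n\leq M^nt$, and thus
\begin{equation}\label{4b}
t>M^{-n-1}.
\end{equation}
Since $t_k\leq1/M_{j(k)}$ for $k<n$, we may apply \eqref{3g} $n$ times. For
$N\geq n$ this yields
\[
\frac{\mu_{N,0}(\Delta(z,t))}{t}
\leq2^{-n}\,\frac{\mu_{N,n}(\Delta(f^n(z),t_n))}{t_n}
\leq\frac{2^{-n}}{t_n}\leq2^{-n}M.
\]
The disk $\Delta(z,t)$ is open, so this upper bound passes to the weak limit.
Moreover, $\Delta(z,t)$ contains $\overline{D}(z,t)$ because $|z|>1$. Therefore
\begin{equation}\label{4c}
\mu(\overline{D}(z,t))\leq2^{-n}Mt.
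\end{equation}

The lower bound in \eqref{4b} is positive and depends only on $n$. Hence
$n\to\infty$ as $t\to0$, uniformly for $z\in X$. For small $t$ we thus have
$j(n)>j_0$, and \eqref{4a}, \eqref{4b} and \eqref{4c} combine to give
\[
\mu(\overline{D}(z,t))\leq\frac{h(t)}n.
\]
By Lemma~\ref{mass}, $H_h(X)=\infty$. Since $X\subset\Esc(f,(p_n))\subset I(f)$,
both larger sets have infinite $H_h$-measure as well. The choice $h(t)=t$ shows
that $\dim\Esc(f,(p_n))\geq1$.\qed

\begin{rem}
The derivation of \eqref{4b} and \eqref{4c} also applies to a constant sequence
$j(n)=j\geq j_0$. Then $X$ is the set of points whose orbit stays in $A_j$, and
$M=M_j$ is fixed. With $\sigma=\log2/\log M$ the two estimates give
$\mu(\overline{D}(z,t))\leq2Mt^{1+\sigma}$, so that $\dim X\geq1+\sigma$. On $X$
the iterates are bounded, while $|(f^n)'|\geq e^{-60}7^n$ by \eqref{3c}. Hence
$X\subset J(f)$. We thus recover the results of \cite{St} and \cite{BKZ} quoted
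in the introduction, with orbits confined to any one of the annuli~$A_j$.
\end{rem}

\end{document}
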